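# Anomalous localized resonance for Maxwell's equations: a two-sided power law and a sharp cloaking criterion for sources and bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that, in a doubly complementary medium, the exterior field of a fixed source converges as the loss tends to zero. Hence a source is invisible when its dissipated power blows up. Under the same hypotheses we determine the power up to constants for every source and every loss, and make the convergence quantitative and uniform. For spherical devices we then allow a dielectric body of fixed size near the shell. Apart from a borderline case, a body of revolution about a radial axis is either perfectly cloaked or perfectly visible, according to the sign of a number from planar potential theory. Small bodies are cloaked everywhere between the shell and the critical sphere, but there are balls strictly inside that sphere which are not cloaked at all.

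## 1. Setting and results

### 1.1 Setting

We work in the setting of [1]. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be smooth, bounded, simply connected domains, and put $S=\Omega_2\setminus\overline{\Omega}_1$ and $A=\Omega_3\setminus\overline{\Omega}_2$. The coefficient $\gamma=\operatorname{diag}(\varepsilon,\mu)$ is real, symmetric and piecewise $C^1$. It is uniformly negative in $S$, uniformly positive elsewhere, and equal to $I$ outside a compact subset of an arbitrarily large ball $B\Supset\Omega_3$. For $u=(E,H)$ put
$$\mathcal Mu=(i\operatorname{curl}H,-i\operatorname{curl}E),\qquad L=\mathcal M-\omega\gamma,\qquad L_\delta=L-i\omega\delta 1_S\quad(0<\delta<1).$$

A diffeomorphism $\Phi$ transports fields, sources and coefficients blockwise:
$$\Phi*u=(\nabla\Phi^{-T}u)\circ\Phi^{-1},\qquad \Phi_*f=\frac{\nabla\Phi\, f}{\det\nabla\Phi}\circ\Phi^{-1},\qquad \Phi_*\gamma=\frac{\nabla\Phi\,\gamma\,\nabla\Phi^T}{\det\nabla\Phi}\circ\Phi^{-1}.$$
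These rules preserve Maxwell's equations and transport tangential traces.

We assume that the medium is *doubly complementary* in the sense of [1]. Thus there are diffeomorphisms $\Phi_1:S\to A$ and $\Phi_2:\Omega_1\to\Omega_3$, of class $C^1$ up to the boundary, with
$$\Phi_1=\mathrm{id}\text{ on }\partial\Omega_2,\qquad \Phi_1=\Phi_2\text{ on }\partial\Omega_1,\qquad \Phi_{1*}\gamma=\Phi_{2*}\gamma=\gamma\text{ in }A.$$
They are $\mathcal F$ and $\mathcal G\circ\mathcal F$ in [1]. Let $\tilde\gamma=\Phi_{2*}\gamma$ in $\Omega_3$ and $\tilde\gamma=\gamma$ elsewhere, and let $\tilde L=\mathcal M-\omega\tilde\gamma$. The coefficient $\tilde\gamma$ is uniformly positive.

For $f\in L^2(B;\mathbb C^6)$, let $R_\delta f$ and $\tilde Rf$ be the radiating solutions of $L_\delta u=f$ and $\tilde Lu=f$. An electric current $J$ corresponds to $f=(iJ,0)$. As in [1], we use unique continuation, local compactness and the Fredholm alternative for Maxwell's equations. In particular, $R_\delta$ and $\tilde R$ are bounded on $L^2(B)$.

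We write $\|\cdot\|_U$ for the $L^2(U)$ norm, $\|\cdot\|=\|\cdot\|_B$, and $\|\cdot\|_{\rm out}=\|\cdot\|_{B\setminus\Omega_3}$. The power and two associated norms are
$$\mathcal P_\delta(f)=\delta\|R_\delta f\|_S^2,\qquad p_\delta(f)=\big(\mathcal P_\delta(f)+\delta\|f\|^2\big)^{1/2},\qquad |f|_\delta=\|f\|+\mathcal P_\delta(f)^{1/2}.$$
On $A$ put $f_2=f-\Phi_{1*}f$ and $f_3=\Phi_{1*}f-\Phi_{2*}f$. Let $\tilde f$ equal $f$ outside $\Omega_3$, $f-f_3$ in $A$, and $\Phi_{2*}f$ in $\Omega_2$. If $f=0$ in $\Omega_2$, then $f_2=f|_A$, $f_3=0$ and $\tilde f=f$. Constants never depend on $\delta$ or on the sources.

### 1.2 Previously known results

**Sources.** The main theorem of [1], Theorem 2.1, states that $\|R_\delta f\|_{\rm out}\le C\|f\|$ and that $\|R_\delta f-\tilde R\tilde f\|_{\rm out}\to0$ for each fixed current. No rate is stated for general sources. For the power, [1] gives sufficient conditions for boundedness and for $\limsup\mathcal P_\delta=\infty$, and finds a critical radius for spherical devices. For the quasistatic scalar equation there are spectral [9] and variational [10] descriptions of the power. A recent classification for a family of planar shells with a fixed dipole source is in [11].

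**Bodies.** Milton and Nicorovici [4] proved cloaking of polarizable point dipoles within the critical distance. For the slab lens they suggested that any finite object lying entirely in the cloaking region may be cloaked; see [5]. Bouchitté and Schweizer [8] treated inclusions that shrink with $\delta$. Computations of Bruno and Lintner [6] showed only partial cloaking, and it was inferred in [7] that a dielectric body in the cloaking region is neither perfectly cloaked nor perfectly imaged.

The strongest results I know for bodies of fixed size are Nguyen's [2, 3]. For Maxwell's equations, [3] proves that a body is cloaked if it lies in a sufficiently thin tube around a curve *on the surface of the shell*.

### 1.3 General doubly complementary media

For $i=2,3$ let $V_i$ be the space of fields in $H(\operatorname{curl},A)^2$ whose two tangential traces vanish on $\partial\Omega_i$. Define
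$$\mathcal T_\delta(f)=\sum_{i=2,3}\ \min_{v\in V_i}\big(\delta\|v\|_A^2+\delta^{-1}\|Lv-f_i\|_A^2\big).$$
These are the Tikhonov functionals of two Cauchy problems with positive coefficients.

**Theorem A.** *For every doubly complementary medium and every $f\in L^2(B)$:*

1. *$C^{-1}p_\delta(f)^2\le\mathcal T_\delta(f)+\delta\|f\|^2\le Cp_\delta(f)^2$ for all $0<\delta<1$.*
2. *$\|R_\delta f-\tilde R\tilde f\|_{\rm out}^2\le C(\delta\mathcal T_\delta(f)+\delta^2\|f\|^2)$. The right side is at most $C\|f\|^2$ and tends to $0$.*
3. *For compact $K\subset B\setminus\overline\Omega_3$, $\ \sup_{\|f\|\le1}\|R_\delta f-\tilde R\tilde f\|_K\to0$.*
4. *If $f$ and $g$ vanish in $\Omega_2$, then $|\langle(R_\delta-\tilde R)f,g\rangle|\le Cp_\delta(f)p_\delta(g)$.*

Part 2 contains Theorem 2.1 of [1]. Part 1 gives a necessary and sufficient condition for blow-up along any sequence of losses, together with its rate.

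### 1.4 Spherical devices

For the remaining results we assume, as in Theorem 2.2 of [1], that $\Omega_2=B_{r_2}$, $\Omega_3=B_{r_3}$, and $\gamma=\lambda I$ in $A$ for a constant $\lambda>0$. The standard example is the spherical lens. It has $\gamma=(r_2/r_1)^2I$ in $B_{r_1}$, $\gamma=-(r_2/|x|)^2I$ in $S$, and $\gamma=I$ outside. Then $r_3=r_2^2/r_1$ and $\tilde\gamma=I$.

Put
$$r_*=\sqrt{r_2r_3},\qquad \mathbb A=\{z\in\mathbb C:r_2<|z|<r_3\},\qquad h_0(z)=\frac{\log(r_*/|z|)}{\log(r_3/r_2)}.$$
A *profile* is a smooth Jordan domain $G\Subset\mathbb A$, symmetric under conjugation, such that $G\cap\mathbb R$ is an interval of the positive axis. For a unit vector $e$ it generates the solid of revolution
$$G^e=\{x\in\mathbb R^3:\ x\cdot e+i|x\times e|\in G\}.$$
Let $h_G$ be harmonic in $\mathbb A\setminus\overline G$, with values $\frac12$ on $|z|=r_2$, $-\frac12$ on $|z|=r_3$, and $0$ on $\partial G$. With $n$ pointing out of $G$, define
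$$m(G)=\min_{\partial G}\partial_nh_G .$$

Let $D\Subset A$ be a smooth connected open set with connected complement. Call $D$ **subcritical** if $D\subset G^e$ for some $G,e$ with $m(G)>0$. Call it **supercritical** if $D\supset G^e$ for some $G,e$ with $m(G)<0$. Thus $G^e$ itself is one or the other unless $m(G)=0$.

**Theorem B (sources).**

1. *Let $\rho,\rho'\in(r_2,r_3]$ and $\alpha<\log(\rho\rho'/r_*^2)/\log(r_3/r_2)$. If $f=0$ in $B_\rho$, then*
$$\|R_\delta f-\tilde Rf\|_{B\setminus B_{\rho'}}\le C\delta^\alpha\|f\|.$$
2. *If $D$ is subcritical, there is $\beta>0$ such that $\|R_\delta f\|_{\rm out}\le C\delta^\beta|f|_\delta$ for all $f\in L^2(D)$.*
3. *If $D$ is supercritical, every $f\in L^2(D)$ is the strong limit of sources $f_\delta\in L^2(D)$ with $\mathcal P_\delta(f_\delta)\to0$ and $\|R_\delta f_\delta-\tilde Rf\|_{\rm out}\to0$. If $f$ is an electric current, so are the $f_\delta$.*

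Part 1 gives a power rate, and convergence inside $\Omega_3$ when $\rho\rho'>r_*^2$. By part 2, all bounded sources of bounded power in a subcritical set are uniformly invisible, even if they depend on $\delta$. By part 3, in a supercritical set a vanishing perturbation of the source destroys invisibility.

A *body* in $D$ is a bounded symmetric $q=\operatorname{diag}(q_e,q_m)$, zero outside $D$, with $\operatorname{Im}q\ge0$ and $\lambda+\operatorname{Re}q\ge c>0$. We require uniqueness of radiating solutions for $\tilde L-\omega q$. This is automatic if $q$ is real and piecewise $C^1$, or if $\operatorname{Im}q_e>0$ in $D$. Let $R^q_\delta$ and $\tilde R^q$ be the solution operators of $L_\delta-\omega q$ and $\tilde L-\omega q$.

The body is *coated* if one of the following holds:

- $\operatorname{Re}q\ge c>0$ in $D$ near $\partial D$;
- $q_m\equiv0$, and $\operatorname{Re}q_e\ge c>0$ in $D$ near $\partial D$.

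A homogeneous piece of glass in vacuum is an example.

**Theorem C (bodies).** *Let $f$ vanish in $\Omega_2$ and near $\overline D$, and let $\delta$ be small.*

1. *(Perfect cloaking.) For a coated body in a subcritical $D$, there is $\beta>0$ with*
$$\|R^q_\delta f-\tilde Rf\|_{\rm out}\le C\delta^\beta|f|_\delta .$$
2. *(Perfect visibility.) For a coated body in a supercritical $D$, uniformly in $f$,*
$$\|R^q_\delta f-\tilde R^qf\|_{\rm out}\le o(1)\,|f|_\delta\qquad(\delta\to0).$$
3. *(Arbitrary small bodies.) Let $r_2<|y|<r_*$ and $0<\beta<h_0(|y|)$. There is $a>0$, depending only on $r_2,r_3,|y|,\beta$, such that for every body in $B(y,a)$ and every $f$ vanishing in $\Omega_3$,*
$$\|R^q_\delta f-\tilde Rf\|_{\rm out}\le C\delta^{2\beta}\|f\|.$$

Here $|f|_\delta$ is computed without the body. By Theorem A, $|f|_\delta\le C\|f\|$ if $f=0$ in $\Omega_3$. The criterion depends neither on the frequency nor on the material.

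**Theorem D (balls).** *Every $D$ that meets $\{|x|>r_*\}$ is supercritical. For $r_2<|y|<r_*$ there is $a_*\in(0,|y|-r_2]$ such that a ball $B(y,a)\Subset A$ is subcritical for $a<a_*$ and supercritical for $a>a_*$. As $d=r_*-|y|\to0$,*
$$a_*\sim\frac{d}{2\log(1/d)}.$$

So $r_*$ is the exact range of the cloak for small bodies of fixed size. On the other hand, for small $d$ a glass ball with $a_*<a<d$ lies strictly inside the critical sphere, and in the limit it scatters as if the lens were absent. The spherical analogue of the suggestion in [4] is therefore false.

The case $m(G)=0$ is left open. Theorem C does not cover bodies touching the shell or variable coefficients in $A$; for those see [3].

## 2. Proof of Theorem A

The reflections and the glued field $\hat u$ below are due to Nguyen [1]. We use two consequences of Green's formula. First, a radiating solution of $(\mathcal M-\omega\gamma')u=f$ has nonnegative outgoing flux, so
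$$\omega\langle(\operatorname{Im}\gamma')u,u\rangle\le\operatorname{Im}\langle u,f\rangle.\tag{2.1}$$
Second, for $w,w'\in L^2(A)$,
$$\langle Lv,w\rangle=\langle v,w'\rangle\ \text{ for all }v\in V_2\quad\Longleftrightarrow\quad w\in V_3,\ Lw=w'.\tag{2.2}$$
The same holds with $V_2$ and $V_3$ exchanged.

**Stability.** Let $u=R_\delta f$, $u_1=\Phi_1*u$ on $A$, and $u_2=\Phi_2*u$ on $\Omega_3$. Take $\chi\in C_c^\infty(\Omega_3)$ equal to $1$ near $\overline\Omega_2$. Consider $u-\chi u_1$ on $\mathbb R^3\setminus\Omega_2$ and $u_2-(1-\chi)u_1$ on $\Omega_3$, both extended by zero. They are radiating fields in $H_{\rm loc}(\operatorname{curl})^2$, and their images under $\tilde L$ have norm at most $C(\|u\|_S+\|f\|)$. Since $\tilde R$ is bounded,
$$\|u\|\le C(\|u\|_S+\|f\|)\le C\delta^{-1/2}p_\delta(f).\tag{2.3}$$
Together with (2.1), this gives $\|R_\delta\|\le C/\delta$.

**Part 1.** Put $v=u-u_1\in V_2$, $w=u_1-u_2\in V_3$, and $\varrho=i\omega\delta\,\Phi_{1*}u$ on $A$. Then
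$$Lv=f_2-\varrho,\qquad Lw=f_3+\varrho,\qquad \|v\|_A+\|w\|_A+\delta^{-1}\|\varrho\|_A\le C\delta^{-1/2}p_\delta(f).\tag{2.4}$$
Hence $\mathcal T_\delta(f)\le Cp_\delta(f)^2$.

Conversely, let $v'\in V_2$, $w'\in V_3$ and $\tilde u=\tilde R\tilde f$. Define
$$U=\begin{cases}\tilde u+1_Aw'&\text{outside }\Omega_2,\\ \Phi_1^{-1}*(\tilde u+w'-v')&\text{in }S,\\ \Phi_2^{-1}*(\tilde u-1_Av')&\text{in }\Omega_1.\end{cases}$$
The tangential traces match on all three interfaces. In $A$ we have $\tilde f+f_3=f$, $\ \tilde f+f_3-f_2=\Phi_{1*}f$, and $\tilde f-f_2=\Phi_{2*}f$. Therefore
$$\|L_\delta U-f\|\le C\big(\|Lv'-f_2\|_A+\|Lw'-f_3\|_A+\delta\|U\|\big).$$
Since $u=U-R_\delta(L_\delta U-f)$, we get
$$\|u\|\le C\big(\|f\|+\|v'\|_A+\|w'\|_A+\delta^{-1}\|Lv'-f_2\|_A+\delta^{-1}\|Lw'-f_3\|_A\big).$$
Squaring, multiplying by $\delta$ and minimizing proves part 1.

**Part 2.** Let $\hat u=u-1_Aw$ outside $\Omega_2$, and $\hat u=u_2$ in $\Omega_2$. The traces match and $\tilde L\hat u=\tilde f-1_A\varrho$. Thus
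$$R_\delta f=\tilde R\tilde f+1_Aw-\tilde R(1_A\varrho)\quad\text{outside }\Omega_2,\qquad\|\varrho\|_A\le C\delta^{1/2}p_\delta(f).\tag{2.5}$$
With part 1 this gives the inequality. Testing $\mathcal T_\delta$ with $0$ gives $\delta\mathcal T_\delta(f)\le C\|f\|^2$.

By (2.2), a field orthogonal to $LV_i$ solves the homogeneous system with zero Cauchy data on one boundary component of $A$. It vanishes by unique continuation. So $LV_i$ is dense in $L^2(A)$, and $\delta\mathcal T_\delta(f)\to0$.

**Part 3.** By (2.5), the error on $K$ is $\mathcal K\,\delta R_\delta f$, where $\mathcal Kg=-i\omega\tilde R(1_A\Phi_{1*}g)|_K$. The operator $\mathcal K$ is compact by local compactness of solutions. By (2.3) and parts 1 and 2, $\delta R_\delta\to0$ strongly. Lorentz reciprocity gives $R_\delta^*=\mathcal CR_\delta\mathcal C$, where $\mathcal C(E,H)=(\bar E,-\bar H)$. So $\delta R_\delta^*\to0$ strongly as well, and $\|\mathcal K\,\delta R_\delta\|=\|\delta R_\delta^*\mathcal K^*\|\to0$.

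**Part 4.** For $w'\in V_3$ put
$$N_\delta(w')^2=\delta\|w'\|_A^2+\delta^{-1}\|Lw'\|_A^2 .$$
Let $f=0$ in $\Omega_2$. Then $f=Lv+\varrho$ in $A$, so $\langle f,w'\rangle=\langle v,Lw'\rangle+\langle\varrho,w'\rangle$. By (2.4),
$$|\langle f,w'\rangle|\le Cp_\delta(f)N_\delta(w')\quad(w'\in V_3),\qquad N_\delta(w)\le Cp_\delta(f).\tag{2.6}$$
Pair (2.5) with $g$, apply the first inequality of (2.6) to $g$, and use $\delta^{1/2}\|g\|\le p_\delta(g)$. ∎

## 3. Reduction to one complex variable

From now on the device is spherical. Put $k=\omega\lambda$, and let $L=\mathcal M-k$ denote the constant coefficient operator on all of $\mathbb R^3$. A *wave* is a solution of $(\Delta+k^2)W=0$. The components of a solution of $L\phi=0$ are waves. Put
$$\Gamma(x)=\frac{\cos k|x|}{4\pi|x|},\qquad\mathcal D=k^{-1}\mathcal M(\mathcal M+k),\qquad R^0g=\mathcal D(\Gamma*g)-k^{-1}g.$$
Since $\mathcal M^3=-\Delta\mathcal M$, we have $L\mathcal D=-k^{-1}\mathcal M(\Delta+k^2)$. So $\mathcal D$ maps vectors of waves to solutions of $L\phi=0$, and $LR^0g=g$. The operator $R^0$ is bounded from $L^2(A)$ to $L^2_{\rm loc}$. For $x_0\notin\operatorname{supp}g$ and $\xi\in\mathbb C^6$,
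$$R^0g(x_0)\cdot\bar\xi=\langle g,\mathcal D(\Gamma(\cdot-x_0)\xi)\rangle.\tag{3.1}$$

The next lemma is a form of a classical correspondence; compare [13].

**Lemma 1.** *Let $G$ be a profile or an annulus centred at $0$.*

*(a) If $W$ is a wave in $G^e$, then $t\mapsto W(te)$, $t>0$, extends to a holomorphic function $F$ on $G$. On compact subsets, $|F|\le C\|W\|_{G^e}$.*

*(b) If $F$ is holomorphic in $G$, there is a unique axisymmetric wave $W$ in $G^e$ with $W(te)=F(t)$ for $t>0$. On compact subsets, $W$ and each of its derivatives are bounded by $C\sup_G|F|$.*

*Proof.* Let $\zeta=x\cdot e+i|x\times e|$, and put
$$Q(x,z)=(x-ze)\cdot(x-ze)=(z-\zeta)(z-\bar\zeta),\qquad\Psi=\frac{\cos(k\sqrt Q)}{\sqrt Q}.$$
Where $Q\neq0$, each branch of $\Psi$ is holomorphic in $z$ and is a wave in $x$. Exhaust $G$ by domains $G'\Subset G$ of the same type.

(a) Take $\chi\in C_c^\infty(G^e)$ equal to $1$ near the closure of $(G')^e$, and put $g=-(\Delta+k^2)(\chi W)$. Then $\chi W=\Gamma*g$, and $\|g\|_{L^1}\le C\|W\|_{G^e}$ by interior estimates. For $x\in\operatorname{supp}g$, the points $\zeta,\bar\zeta$ lie in the same component of $\mathbb C\setminus\overline{G'}$. So $\sqrt{Q(x,\cdot)}$ has a holomorphic branch in $G'$ that is positive on the positive axis. The required extension is $F(z)=\frac1{4\pi}\int\Psi(x,z)g(x)\,dx$.

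(b) On $(G')^e\times\partial G'$ we have $Q\ne0$, and $(G')^e$ is simply connected. So there is a unique continuous root with $\sqrt{Q(te,z)}=z-t$ for $t>0$. Then
$$W(x)=\frac1{2\pi i}\oint_{\partial G'}F(z)\Psi(x,z)\,dz$$
is an axisymmetric wave with the stated bounds. Cauchy's formula gives $W(te)=F(t)$. For uniqueness, expand $W=\sum a_n(x\cdot e)|x\times e|^{2n}$ near the axis. The equation gives $4(n+1)^2a_{n+1}=-a_n''-k^2a_n$, so $a_0$ determines $W$. ∎

Let $w\in V_3$, extended by zero for $|x|>r_3$. Each component $W$ of $w-R^0(1_ALw)$ is a wave in $\{|x|>r_2\}$. It differs from the corresponding component of $w$ by $O(\delta^{1/2}N_\delta(w))$ in $L^2(B_{2r_3}\setminus B_{r_2})$. Apply Lemma 1(a) on thin annuli. For each small $\eta>0$, uniformly in $e$, the function $F(t)=W(te)$ is holomorphic for $|z|>r_2$ and satisfies
$$|F|\le C_\eta\delta^{-1/2}N_\delta(w)\ \text{ on }|z|=r_2+\eta,\qquad|F|\le C_\eta\delta^{1/2}N_\delta(w)\ \text{ on }|z|=r_3+\eta.\tag{3.2}$$

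**Proposition 2.** *Let $D$ be supercritical, $\delta_n\to0$, and $w_n\in V_3$ with $N_{\delta_n}(w_n)$ bounded. Any component of $w_n$ that is bounded in $L^2(D)$ tends weakly to $0$ there.*

*Proof.* The associated waves $W_n$ are bounded in $L^2(D)$. Let $W$ be the weak limit of a subsequence; the convergence is then locally uniform. We must show that $W=0$.

Let $G^e\subset D$ with $m(G)<0$. For a profile $G'\Subset G$, let $h'$ be defined like $h_{G'}$, but with the radii $r_2+\eta$ and $r_3+\eta$. By Schauder estimates, normal derivatives depend continuously on smooth deformations of the boundary. So we can choose $G'$ and $\eta$ such that $\partial_nh'<0$ somewhere on $\partial G'$. Fix a profile $G''$ with $G'\Subset G''\Subset G$. Then $h'<0$ on a nonempty open subset of $G''\setminus\overline{G'}$.

For $e'$ near $e$ we have $(G'')^{e'}\subset D$. By Lemma 1(a), the functions $F_n(t)=W_n(te')$ are locally uniformly bounded in $G''$, in particular on $\partial G'$. By (3.2) and the maximum principle for $\log|F_n|$,
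$$|F_n|\le C\delta_n^{-h'}\quad\text{in the domain of }h'.$$
So $F_n\to0$ on an open subset of $G''$, and hence in all of $G''$ by Vitali's theorem. Thus $W(te')=0$ for $t\in G''\cap\mathbb R$ and all $e'$ near $e$. These points fill an open set, so $W=0$ by analyticity. ∎

## 4. Subcritical sets, and the proof of Theorem B

For $j\in L^2(D)$ put
$$[j]=\sup\{|\langle j,\phi\rangle|:\ L\phi=0\text{ near }\overline D,\ \|\phi\|_D\le1\}\le\|j\|.$$

**Proposition 3.** *(a) Let $D$ be subcritical and let $U\supset\overline D$ be open. There is $\beta>0$ such that*
$$|\langle j,\phi\rangle|\le C\delta^\beta\big(p_\delta(j)+[j]\big)\|\phi\|_U\qquad\text{for }j\in L^2(D)\text{ and }L\phi=0\text{ in }U.$$
*(b) Let $r_2<|y|<r_*$ and $0<\beta<h_0(|y|)$. There is $a=a(r_2,r_3,|y|,\beta)>0$ such that*
$$|\langle j,\phi\rangle|\le C\delta^\beta p_\delta(j)\|\phi\|_A\qquad\text{for }j\in L^2(B(y,a))\text{ and }L\phi=0\text{ in }A.$$

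*Proof.* We approximate dipole fields on $D$ by fields $w\in V_3$ with small $N_\delta(w)$, and then use (2.6). The planar step follows the method of weighted polynomial approximation, where positivity of a boundary measure plays the same role (Pritsker and Varga [12]). Put $\ell=\log(1/\delta)$.

**Step 1: a weight.** In each case we construct an annulus $\mathbb A'\Supset\mathbb A$, profiles $G_0\Subset G_1$, numbers $\sigma,\sigma'>0$, and functions $O_\delta$ holomorphic near $\overline{\mathbb A'}$. They will satisfy
$$\log|O_\delta|=\ell\varphi+O(1)\quad\text{uniformly on }\overline{\mathbb A'}\setminus G_0,$$
where $\varphi$ is continuous and
$$\begin{gathered}\varphi\ge0\text{ on }\partial G_1,\qquad\varphi\le-\sigma'\text{ on }\partial G_0,\\ \varphi\le\tfrac12-\sigma\text{ on }\partial\mathbb A',\qquad\varphi<-\tfrac12-\sigma\text{ on }|z|=r_3.\end{gathered}\tag{4.1}$$

*Case (a).* Let $D\subset G^e$ with $m(G)>0$. Extend $h=h_G$ by $0$ in $G$, and by reflection slightly across both circles. The measure $\nu=\frac1{2\pi}\partial_nh\,|dz|$ on $\partial G$ is positive, and $\Delta h=2\pi\nu$. Hence
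$$h(z)=\int\log|z-z'|\,d\nu(z')+b\log|z|+\operatorname{Re}g(z),$$
with $b\in\mathbb R$ and $g$ holomorphic near $\overline{\mathbb A}$.

For small $\sigma$, the level curves $h=\sigma$ and $h=2\sigma$ near $\partial G$ bound profiles with $G\Subset G_0\Subset G_1$. Cut $\partial G$ into consecutive arcs of $\nu$-mass $1/\ell$ and one remainder of smaller mass. Choose a point $z_i$ in each full arc, and set
$$O_\delta(z)=\delta^{2\sigma}z^{\lfloor b\ell\rfloor}\exp(\ell g(z))\prod_i(z-z_i).$$
For $z\in\overline{\mathbb A'}\setminus G_0$, the function $\log|z-\cdot|$ has uniformly bounded size and variation on $\partial G$. So $\sum_i\log|z-z_i|$ differs from $\ell\int\log|z-\cdot|\,d\nu$ by $O(1)$. We may therefore take $\varphi=h-2\sigma$ and $\sigma'=\sigma$, with $\mathbb A'$ close enough to $\mathbb A$. Put $K=\overline D$, and fix $s\in G\cap\mathbb R$ and $y=se$.

*Case (b).* Write $y=se$ with $s=|y|$. Fix $\sigma\in(\beta,h_0(s))$ and $\sigma'=1$. For small $\tau>0$ let $G_1=\{|z-s|<\tau\}$ and
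$$\varphi=h_0+\tau\log|z-s|-c_\tau,\qquad c_\tau=h_0(s+\tau)+\tau\log\tau,$$
$$O_\delta=\delta^{c_\tau}(r_*/z)^{\lfloor\ell/\log(r_3/r_2)\rfloor}(z-s)^{\lfloor\tau\ell\rfloor}.$$
Since $c_\tau\to h_0(s)>\sigma$, we can fix $\tau$ and $\mathbb A'$ so that $B(y,3\tau)\Subset A$ and the three conditions in (4.1) not involving $G_0$ hold. The remaining one holds for $G_0=\{|z-s|<a_0\}$ with $a_0$ small. Put $K=\overline{B(y,a_0/2)}$, and let $D=B(y,a)\subset K$.

**Step 2: approximating a dipole.** Let $I$ be a compact interval to the right of $\overline{G_1}\cap\mathbb R$. In case (b) take $I=[s+2\tau,s+3\tau]$. For $t\in I$ let
$$F^0(z)=\frac{\cos k(t-z)}{4\pi(t-z)},\qquad F_\delta(z)=1_{G_1}(z)F^0(z)-\frac{O_\delta(z)}{2\pi i}\oint_{\partial G_1}\frac{F^0(z')\,dz'}{O_\delta(z')(z'-z)}.$$
The jumps across $\partial G_1$ cancel, so $F_\delta$ is holomorphic near $\overline{\mathbb A'}$. By (4.1) and the maximum principle,
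$$|F_\delta|\le C\delta^{\sigma-1/2}\text{ in }\mathbb A',\qquad|F_\delta|\le C\delta^{\sigma+1/2}\text{ near }|z|=r_3,\qquad|F_\delta-F^0|\le C\delta^{\sigma'}\text{ in }G_0 .$$

Lift $F_\delta$ to a wave by Lemma 1(b). The lift of $F^0$ in $G_0^e$ is $\Gamma(\cdot-te)$. By uniqueness of lifts, the lemma can be applied in each of the three regions separately.

Now rotate about the point $y$ through any angle at most $\eta$, where $\eta>0$ is small and fixed. For each $x_0$ in
$$X=\{y+(t-s)e':\ t\in I,\ |e'|=1,\ \angle(e,e')\le\eta\}$$
we obtain a wave $W$ with
$$|W|\le C\delta^{\sigma-1/2}\text{ on }\overline A,\qquad|W|\le C\delta^{\sigma+1/2}\text{ near }\partial B_{r_3},\qquad|W-\Gamma(\cdot-x_0)|\le C\delta^{\sigma'}\text{ near }K.$$
The same bounds hold for derivatives up to order two.

Let $w=\chi\mathcal D(W\xi)$ with $|\xi|=1$. Here $\chi$ is a fixed cutoff that vanishes near $\partial B_{r_3}$ and equals $1$ on $K$, with $\nabla\chi$ supported where the second bound holds. Then $w\in V_3$ and $N_\delta(w)\le C\delta^\sigma$. By (2.6) and (3.1),
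$$|R^0j|\le C\big(\delta^\sigma p_\delta(j)+\delta^{\sigma'}[j]\big)\quad\text{on }X.\tag{4.2}$$

**Step 3: conclusion.** Let $L\phi=0$ in $U$, and let $\chi\in C_c^\infty(U)$ equal $1$ near $\overline D$. Then $\langle j,\phi\rangle=\langle R^0j,L(\chi\phi)\rangle$, so
$$|\langle j,\phi\rangle|\le C\|\phi\|_U\sup_{\operatorname{supp}\nabla\chi}|R^0j|.\tag{4.3}$$

*Case (a).* The components of $R^0j$ are waves in the connected set $\mathbb R^3\setminus\overline D$. By (3.1) they are bounded by $C[j]$ on its compact subsets. The set $X$ contains a ball. We use Hölder propagation of smallness [14]: if a wave is bounded by $1$ in a domain and by $t\le1$ on a ball in it, then it is bounded by $Ct^\theta$ on a given compact subset, for some $\theta>0$. With (4.2) and (4.3) this proves (a).

*Case (b).* For $b\in[2\tau,3\tau]$ and a unit vector $e^\perp\perp e$, let
$$g(\vartheta)=R^0j\big(y+b(e\cos\vartheta+e^\perp\sin\vartheta)\big).$$
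By the Remez inequality [15], there is $M=M(\eta)>1$ such that trigonometric polynomials of degree $n$ satisfy $\sup_{\mathbb R}|\cdot|\le M^n\sup_{[-\eta,\eta]}|\cdot|$. Choose $Y=\log M/(\sigma-\beta)$, and then $a\le a_0/2$ with $a\exp Y\le\tau/2$.

For $|\operatorname{Im}\vartheta|\le Y$, the complexified squared distance to any point of $B(y,a)$ has real part at least $b^2-2ab\exp Y\ge b^2/2$. So $g$ is holomorphic in this strip and bounded there by $C\|j\|$. Its Fourier sum of degree $n=\lceil\ell/Y\rceil$ therefore approximates it on $\mathbb R$ to within $C\delta\|j\|$. By (4.2),
$$\sup_{\mathbb R}|g|\le CM^n\big(\delta^\sigma p_\delta(j)+\delta\|j\|\big)\le C\delta^\beta p_\delta(j).$$
Here we used $M^n\le C\delta^{\beta-\sigma}$, $\ \delta\|j\|\le\delta^{1/2}p_\delta(j)$ and $\sigma<\frac12$. Now apply (4.3) with $\nabla\chi$ supported in $2\tau\le|x-y|\le3\tau$. ∎

If $g$ vanishes in $\Omega_3$, then $L\tilde R^*g=0$ in $A$, because $\tilde RL\phi=\phi$ for $\phi\in C_c^\infty(A)$. So, for $j\in L^2(D)$,
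$$\|\tilde Rj\|_{\rm out}\le C\sup\{|\langle j,\phi\rangle|:\ L\phi=0\text{ in }A,\ \|\phi\|_A\le1\}.\tag{4.4}$$
By interior regularity, it also follows that $\tilde R:L^2(D)\to L^2(B\setminus\Omega_3)$ is compact.

**Proof of Theorem B.** *Part 1.* Let $v\in V_2$ be the minimizer in $\mathcal T_\delta(f)$, and put $w=\delta^{-1}(f-Lv)$ on $A$. The Euler equation and (2.2) give $w\in V_3$ and $Lw=\delta v$. Hence
$$\mathcal T_\delta(f)=N_\delta(w)^2=\langle f,w\rangle.$$
For any $\theta>0$, Hadamard's three circles theorem and (3.2), with $\eta$ small, give $\|w\|_{A\setminus B_\rho}\le C\delta^{-h_0(\rho)-\theta}N_\delta(w)$. By Theorem A(1), $p_\delta(f)\le C\delta^{-h_0(\rho)-\theta}\|f\|$. Use this bound for both $f$ and $g$ in Theorem A(4), with $g$ vanishing in $B_{\rho'}$.

*Part 2* follows from Proposition 3(a), (4.4) and (2.5).

*Part 3.* Let $\Pi$ be the projection onto the electric components if $f$ is an electric current, and $\Pi=I$ otherwise. Minimize
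$$\delta\|v\|_A^2+\delta^{-1}\|Lv-f+g\|_A^2+\|g\|^2\qquad\text{over }v\in V_2,\ g\in\Pi L^2(D).$$
For $w=\delta^{-1}(f-g-Lv)$, the Euler equations give $w\in V_3$, $Lw=\delta v$ and $g=\Pi w|_D$. The minimum equals
$$N_\delta(w)^2+\|\Pi w\|_D^2=\langle f,\Pi w\rangle,$$
and it is at most $\|f\|^2$. By Proposition 2, $\Pi w\rightharpoonup0$ in $L^2(D)$, so the minimum tends to $0$. Thus $f_\delta=f-g\to f$ and $\mathcal T_\delta(f_\delta)\to0$. Theorem A finishes the proof. ∎

## 5. Proof of Theorem C

The proof of the first inequality in (2.3) also works with a body, using $\tilde R^q$ for the first glued field. Together with (2.1) it gives uniqueness for $L_\delta-\omega q$, and hence existence.

Let $u=R_\delta^qf$ and $j=\omega qu$, so that $u=R_\delta(f+j)$. That same inequality gives
$$\delta\|j\|^2\le C\big(\mathcal P_\delta(j)+p_\delta(f)^2\big).$$
Since $\operatorname{Im}\langle u,j\rangle\le0$, (2.1) and Theorem A(4) give
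$$\omega\mathcal P_\delta(j)\le\operatorname{Im}\langle u-R_\delta f,j\rangle\le|\langle\tilde Rf,j\rangle|+Cp_\delta(f)p_\delta(j).$$
Consequently
$$p_\delta(j)^2\le C\big(|\langle j,\tilde Rf\rangle|+p_\delta(f)^2\big).\tag{5.1}$$
Also, by (2.5),
$$\|u-\tilde Rf-\tilde Rj\|_{\rm out}\le C\delta^{1/2}\big(p_\delta(f)+p_\delta(j)\big).\tag{5.2}$$

**Part 3.** Here $p_\delta(f)\le C\delta^{1/2}\|f\|$ and $L\tilde Rf=0$ in $A$. Proposition 3(b) and (5.1) give $p_\delta(j)\le C\delta^\beta\|f\|$. Then Proposition 3(b) and (4.4) give $\|\tilde Rj\|_{\rm out}\le C\delta^{2\beta}\|f\|$. Conclude by (5.2).

**Coated bodies.** Let $\Pi$ be the electric projection if $q_m\equiv0$, and $\Pi=I$ otherwise. Then $q=q\Pi=\Pi q$. Let $\mathcal H$ be the closure in $L^2(D)$ of
$$\{\Pi\phi|_D:\ L\phi=0\text{ near }\overline D\},$$
and let $P$ be the orthogonal projection onto $\mathcal H$. For $\psi\in\mathcal H$, define the scattered field and the induced current in the medium $\tilde\gamma$ by
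$$u^s=\tilde R^q(\omega q\psi),\qquad T\psi=\omega q(\psi+u^s).$$
Then $u^s=\tilde RT\psi$, and
$$\langle T\psi,\psi\rangle=\omega\langle q(\psi+u^s),\psi+u^s\rangle-\langle T\psi,u^s\rangle.\tag{5.3}$$
By (2.1), this has nonnegative imaginary part. So $T_0=PT:\mathcal H\to\mathcal H$ satisfies $\operatorname{Im}T_0\ge0$, which implies $\ker T_0=\ker T_0^*$.

The next lemma is a Gårding-type property, of the kind used in the factorization method [16].

**Lemma 4.** *If $\psi_n\rightharpoonup0$ in $\mathcal H$ and $\langle T\psi_n,\psi_n\rangle\to0$, then $\psi_n\to0$.*

*Proof.* Take $\chi\in C_c^\infty(A)$ with $\chi\ge0$ and $\chi=1$ on $D$. We have $u_n^s\rightharpoonup0$ in $H(\operatorname{curl},A)^2$. The div–curl lemma gives $\langle\mathcal Mu_n^s,\chi u_n^s\rangle\to0$. Therefore
$$-\langle T\psi_n,u_n^s\rangle=-\langle Lu_n^s,\chi u_n^s\rangle=\omega\lambda\int\chi|u_n^s|^2+o(1).$$
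Choose $D'\Subset D$ with $\operatorname{Re}q\ge c\Pi$ on $D\setminus D'$. The components of $\psi_n$ are waves, so $\psi_n\to0$ in $L^2(D')$. Take real parts in (5.3) and use $\lambda+\operatorname{Re}q\ge c$ on $D'$. This gives
$$\|u_n^s\|_D^2+\|\psi_n+\Pi u_n^s\|_{D\setminus D'}^2\to0,$$
and the lemma follows. ∎

Return to $u=R_\delta^qf$, and set $\psi=\Pi(u-\tilde Rj)|_D$. Since $L(u-\tilde Rj)=f=0$ near $\overline D$, we have $\psi\in\mathcal H$. Since $(\tilde L-\omega q)\tilde Rj=\omega q\psi$, we have $j=T\psi$. In particular $[j]\le\|T_0\psi\|$. Moreover,
$$\psi=\Pi\tilde Rf+\Pi(R_\delta-\tilde R)(f+j)\quad\text{on }D.\tag{5.4}$$
Pair (5.4) with $j$. Theorem A(4) and (5.1) yield
$$p_\delta(j)^2+|\langle T\psi,\psi\rangle|\le C\big(\|T_0\psi\|\,|f|_\delta+|f|_\delta^2\big).\tag{5.5}$$

**Part 1.** Let $\psi^\perp$ be the component of $\psi$ orthogonal to $\ker T_0$. Then $T_0\psi=T_0\psi^\perp$ and $\langle T\psi,\psi\rangle=\langle T\psi^\perp,\psi^\perp\rangle$. We claim that $\|\psi^\perp\|\le C|f|_\delta$ for small $\delta$.

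Otherwise there are $\delta_n\to0$ and $f_n$ with $\|\psi_n^\perp\|=1$ and $|f_n|_{\delta_n}\to0$. By (5.5), $p_{\delta_n}(j_n)+[j_n]$ is bounded and $\langle T\psi_n^\perp,\psi_n^\perp\rangle\to0$. By Proposition 3(a), $\langle j_n,\phi\rangle\to0$ for every $\phi$ solving $L\phi=0$ near $\overline D$. Thus $T_0\psi_n^\perp\rightharpoonup0$.

Every weak limit point of $\psi_n^\perp$ then lies in $\ker T_0$ and is orthogonal to it. So $\psi_n^\perp\rightharpoonup0$, contradicting Lemma 4.

The claim and (5.5) give $p_\delta(j)+[j]\le C|f|_\delta$. Part 1 follows from Proposition 3(a), (4.4) and (5.2).

**Part 2.** Consider any sequences $\delta_n\to0$ and $f_n$ for which $|f_n|_{\delta_n}+\|\psi_n\|$ is bounded. By (5.5), $p_{\delta_n}(f_n+j_n)$ is bounded. By (5.4), (2.5) and (2.6),
$$\psi_n-\Pi\tilde Rf_n=\Pi w_n+o(1)\quad\text{in }L^2(D),$$
where $w_n\in V_3$ and $N_{\delta_n}(w_n)$ is bounded. The left side is bounded, so Proposition 2 gives
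$$\psi_n-\Pi\tilde Rf_n\rightharpoonup0\quad\text{in }L^2(D).\tag{5.6}$$

If $\|\psi_n\|=1$ and $|f_n|_{\delta_n}\to0$, then (5.5) and (5.6) contradict Lemma 4. Hence $\|\psi\|\le C|f|_\delta$ for small $\delta$, and (5.6) holds whenever $|f_n|_{\delta_n}\le1$.

Finally, $\tilde R^qf=\tilde Rf+\tilde RT(\Pi\tilde Rf|_D)$. So (5.2) gives
$$\|u_n-\tilde R^qf_n\|_{\rm out}\le\|\tilde RT(\psi_n-\Pi\tilde Rf_n)\|_{\rm out}+C\delta_n^{1/2}.$$
This tends to $0$ by (5.6) and the compactness noted after (4.4). ∎

## 6. Proof of Theorem D

Suppose $m(G)\ge0$. Then $h_G$, extended by $0$ in $G$, is subharmonic in $\mathbb A$. The maximum principle gives $h_G\le h_0$, so $G\subset\{|z|<r_*\}$. Hence every disc outside the critical circle has $m<0$. This proves the first assertion.

Still assuming $m(G)\ge0$, let $G'\Subset G$ be a profile. The maximum principle gives $h_{G'}\ge h_G$, so $h_{G'}\ge0$ in $G\setminus G'$. By analyticity it does not vanish identically there, and Hopf's lemma gives $m(G')>0$.

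Apply this to the discs $G_a=\{|z-s|<a\}$, $s=|y|$, which generate the balls $B(y,a)$. We obtain a threshold $a_*\ge0$ with $m(G_a)>0$ below it and $m(G_a)<0$ above it.

To estimate $a_*$, let $g(z)=-\log|z-s|+g_1(z)$ be the Green function of $\mathbb A$ with pole $s$. Put $\kappa=1/(s\log(r_3/r_2))$ and
$$h^\sharp=h_0-\frac{h_0(s)}{\log(1/a)+g_1(s)}\,g+\kappa a^2\operatorname{Re}\frac1{z-s}.$$
Let $a\to0$, with $s$ in a compact subset of $(r_2,r_*]$. At $z=s+a\exp(i\vartheta)$ we have $h_0(z)=h_0(s)-\kappa a\cos\vartheta+O(a^2)$. So the harmonic function $h^\sharp-h_{G_a}$ is $O(a^2+ah_0(s))$ on $\partial G_a$, together with its $\vartheta$-derivatives. On $\partial\mathbb A$ it is $O(a^2)$.

By the maximum principle and boundary estimates at scale $a$, its normal derivative on $\partial G_a$ is $O(a+h_0(s))$. Computing $\partial_nh^\sharp$ and minimizing over $\vartheta$ gives
$$m(G_a)=\frac{h_0(s)}{a\,(\log(1/a)+g_1(s))}-2\kappa+O\big(a+h_0(s)\big).$$
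For fixed $s<r_*$ this is positive when $a$ is small, so $a_*>0$.

As $d\to0$ we have $h_0(s)\sim\kappa d$. For $a=td/\log(1/d)$ with $t>0$ fixed, it follows that $m(G_a)/\kappa\to1/t-2$. The sign changes at $t=\frac12$, so $a_*\sim d/(2\log(1/d))$. ∎

## References

1. H.-M. Nguyen, *The invisibility via anomalous localized resonance of a source for electromagnetic waves*, arXiv:1906.06152.
2. H.-M. Nguyen, *Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object*, SIAM J. Math. Anal. 49 (2017), 3208–3232.
3. H.-M. Nguyen, *Cloaking property of a plasmonic structure in doubly complementary media and three-sphere inequalities with partial data*, arXiv:1912.09098.
4. G. W. Milton, N.-A. Nicorovici, *On the cloaking effects associated with anomalous localized resonance*, Proc. R. Soc. A 462 (2006).
5. R. C. McPhedran, G. W. Milton, *A review of anomalous resonance, its associated cloaking, and superlensing*, C. R. Physique 21 (2020), 409–423.
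6. O. P. Bruno, S. Lintner, *Superlens-cloaking of small dielectric bodies in the quasistatic regime*, J. Appl. Phys. 102 (2007), 124502.
7. G. W. Milton et al., *Solutions in folded geometries, and associated cloaking due to anomalous resonance*, arXiv:0804.3903.
8. G. Bouchitté, B. Schweizer, *Cloaking of small objects by anomalous localized resonance*, Quart. J. Mech. Appl. Math. 63 (2010), 437–463.
9. H. Ammari, G. Ciraolo, H. Kang, H. Lee, G. W. Milton, *Spectral theory of a Neumann–Poincaré-type operator and analysis of cloaking due to anomalous localized resonance*, Arch. Ration. Mech. Anal. 208 (2013), 667–692.
10. R. V. Kohn, J. Lu, B. Schweizer, M. I. Weinstein, *A variational perspective on cloaking by anomalous localized resonance*, Comm. Math. Phys. 328 (2014), 1–27.
11. K. Alexopoulos, *Phase transitions and sharp localisation in anomalous localised resonance*, arXiv:2611.13936.
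12. I. E. Pritsker, R. S. Varga, *Weighted polynomial approximation in the complex plane*, Electron. Res. Announc. Amer. Math. Soc. 3 (1997), 38–44.
13. P. Henrici, *Zur Funktionentheorie der Wellengleichung*, Comment. Math. Helv. 27 (1953).
14. G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.
15. P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995, §5.1.
16. A. Kirsch, N. Grinberg, *The Factorization Method for Inverse Problems*, Oxford University Press, 2008.
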